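\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
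\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Sato-Tate by counting]{A short proof of the Sato-Tate conjecture for
Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Barnet-Lamb, Gee and Geraghty that the
symmetric powers of a non-CM regular algebraic cuspidal automorphic
representation of $\GL_2$ over a totally real field are potentially
automorphic, and hence of the Sato-Tate conjecture for such representations.
We pass from weight $0$ to an arbitrary weight by counting automorphic forms
on a definite unitary group, using a character identity for $\GL_n(\F_q)$ in
which all but one of the terms contribute nothing. This replaces the tensor
product trick and the study of components of local deformation rings. The only
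automorphy lifting theorem we apply is the one in the Fontaine-Laffaille range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
The aim of this paper is to give a short proof of the Sato-Tate conjecture for
Hilbert modular forms, which is a theorem of Barnet-Lamb, Gee and Geraghty
\cite{BLGG}. Let $F$ be a totally real field and let $\pi$ be a non-CM regular
algebraic cuspidal automorphic representation of $\GL_2(\A_F)$. We show that
every symmetric power of $\pi$ is potentially automorphic (Theorem
\ref{thm:main}), and deduce that the Satake parameters of $\pi$ are
equidistributed (Theorem \ref{thm:ST}). There is no restriction on the weight,
the level or the central character.

The case of weight $0$ (classically, parallel weight $2$) is accessible to the
methods of \cite{CHT}, \cite{Tay} and \cite{HSBT}. Those methods produce
automorphic representations of weight $0$ only, and the difficulty in general
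is to change the weight. Gee \cite{Gee} did this for certain modular forms of
weight $3$ by working at an ordinary prime, but in higher weight such primes
are not known to exist. Modular forms over $\Q$ of any weight at least $2$ were
treated in \cite{BLGHT}, using the tensor product trick of Harris \cite{Har}.
The proof in \cite{BLGG} combines that trick with a new automorphy lifting
theorem over ramified fields, whose hypotheses concern the irreducible
components of local lifting rings. Today the result is usually deduced from
\cite{BLGGT}, where the same two ingredients, together with ordinary lifting
theorems and the Khare-Wintenberger method, are developed into the theory of
potential diagonalizability. Newton and Thorne \cite{NT} have since proved the
much stronger statement that the symmetric powers are automorphic over $F$, by
an argument which builds on these techniques.

We return to the plan of \cite{Gee}, and show that it can be carried out at a
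prime which need not be ordinary. We prove no automorphy lifting theorem, and
apply only the Fontaine-Laffaille theorem of \cite{CHT} and \cite{Tay}, in the
form given in \cite{Gue}. No deformation ring appears in the argument, and
there is no tensor product to be constructed, checked for bigness and undone.
In their place we use one identity of characters of $\GL_n(\F_q)$ and one
calculation with Breuil-Kisin modules of rank one. Like every other proof, ours
starts from a potential automorphy theorem in weight $0$. The one we quote
(Theorem \ref{thm:E}) concerns a single elliptic curve over $\Q$, and we make
no claim to simplify it.

Here is the argument. Fix $n$ and a large prime $l$ which splits completely in
$F$, and let $r$ be an $l$-adic representation attached to $\pi$. There is a
form $\pi'$ of weight $0$, congruent to $\pi$, with a particular tame type at
each place above $l$. Its $(n-1)$-st symmetric power becomes automorphic over a
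field in which $l$ is unramified. To apply the lifting theorem to
$\Sym^{n-1}r$, we need an automorphic lift of $\Sym^{n-1}\rbar$ of the correct
weight and of level prime to $l$. By Fontaine-Laffaille theory it is enough to
find one whose weight is small compared with $l$, since it then has no choice
but to be correct.

On a definite unitary group, the number of forms lifting $\Sym^{n-1}\rbar$ is
an additive function of the mod $l$ coefficient system. We evaluate this
function on the Brauer character given by the sum over a Weyl orbit of one
small weight. On the one hand, this character is a combination of algebraic
representations of small weight. On the other hand, it is a signed sum of
Deligne-Lusztig representations, that is, of tame types. We choose the orbit so
that the type of $\Sym^{n-1}\pi'$ is the only one of these types compatible
with $\Sym^{n-1}\rbar$. There is then no cancellation, the count is non-zero,
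and some small weight occurs. For example, if $n=2$ and $r$ is non-ordinary
with Hodge-Tate weights $0$ and $b$, the identity is
\[
[\Sym^{b+1}\otimes{\det}^{-1}]-[\Sym^{b-1}]
=[\text{a principal series}]-[\text{a cuspidal representation}],
\]
and the first term on each side contributes nothing. The orbit is chosen one
place at a time, so a mixture of ordinary and non-ordinary places causes no
trouble.

Several of the ideas are borrowed. The constructions of $\pi'$ and of its
symmetric power follow \cite{Gee}, \cite{BLGG} and \cite{HSBT}. The character
identity goes back to Green \cite{Gre}. Writing weights as virtual sums of
types is familiar from work on the Breuil-M\'ezard conjecture, such as
\cite{GK}. The types we single out are instances of those used by Le, Le Hung
and Levin \cite{LLHL} to isolate ``obvious'' Serre weights, and Proposition
\ref{prop:local} is an elementary relative of their weight elimination. Their
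genericity hypotheses fail for $\Sym^{n-1}\rbar$ when $n$ is large, and their
modularity results rest on potential diagonalizability. What appears to be new
is that an orbit sum detects such a type without cancellation, so that the
weight can be changed with no lifting theorem and with no knowledge of
Jordan-H\"older factors in rank $n$.

The paper is organised as follows. Section \ref{sec:notation} fixes notation,
and section \ref{sec:galois} recalls what we need about automorphic Galois
representations. Section \ref{sec:local} contains the local calculation and
section \ref{sec:count} the count; these two sections are the new part of the
proof. Section \ref{sec:wt0} treats weight $0$, keeping $l$ unramified, and
section \ref{sec:main} puts the pieces together.

\section{Notation}\label{sec:notation}
We write $G_K$ for the absolute Galois group of a field $K$, and $I_K$ and
$W_K$ for the inertia and Weil groups of a $p$-adic field. The Artin map
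$\Art_K$ takes uniformisers to geometric Frobenius elements, $\rec$ is the
local Langlands correspondence, and $N$ denotes the monodromy operator of a
Weil-Deligne representation. The cyclotomic character $\epsilon$ has Hodge-Tate
weight $-1$. If $\rho$ is an $l$-adic representation then $\rhobar$ is its
semisimplified reduction. The \emph{type} of a potentially crystalline
representation $\rho$ of $G_K$ is $\WD(\rho)|_{I_K}$. Teichm\"uller lifts are
denoted by $[\,\cdot\,]$. Once $\iota:\Qlbar\cong\C$ has been chosen, we use it
to identify the two fields.

CM fields are totally imaginary, and $L^+$ is the maximal totally real subfield
of a CM field $L$. The terms RAESDC, RAECSDC, RACSDC, and the weight of such a
representation, are as in section 1 of \cite{BLGHT}. A Galois representation is
\emph{automorphic} if it is attached to one of these representations.

Throughout, $n\ge2$ and $\eta=(n-1,\dots,1,0)$. We identify an integer with the
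corresponding constant vector. The group $S_n$ acts on $\R^n$ by permuting the
coordinates, and $\langle\ ,\ \rangle$ and $\|\ \|$ are the Euclidean inner
product and norm.

\section{Automorphic Galois representations}\label{sec:galois}
\subsection{Local-global compatibility}
\begin{thm}\label{thm:galois}
Let $\Pi$ be a RAESDC or RAECSDC representation of $\GL_n(\A_L)$ of weight
$\lambda$. There is a continuous semisimple representation
$r_{l,\iota}(\Pi):G_L\to\GL_n(\Qlbar)$ with the following properties, in which
$R_v=\rec(\Pi_v\otimes|\det|^{(1-n)/2})$ and
$R'_v=\WD(r_{l,\iota}(\Pi)|_{G_{L_v}})$.
\begin{enumerate}
\item If $v\nmid l$, the Frobenius semisimplification of $R'_v$ is $R_v$.
\item $r_{l,\iota}(\Pi)$ is de Rham above $l$, and its Hodge-Tate weights at an
embedding $\kappa$ are the entries of $\lambda_{\kappa}+\eta$.
\item If $v|l$ and $\Pi_v$ is unramified, then $r_{l,\iota}(\Pi)$ is
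crystalline at $v$, and Frobenius has the same characteristic polynomial on
$R_v$ and on $R'_v$.
\end{enumerate}
\end{thm}
See Theorem 3.2.3 of \cite{CH}, Theorems 1.1 and 1.2 of \cite{BLGHT}, and
\cite{Car} for the monodromy operator in (1).

We use solvable base change and descent in the following form (\cite{AC}, and
Lemmas 1.3--1.5 of \cite{BLGHT}). Let $L'/L$ be a solvable Galois extension of
fields which are totally real or CM, and let $\rho$ be an $l$-adic
representation of $G_L$ with $\rho|_{G_{L'}}$ irreducible. If $\rho$ is
automorphic then so is $\rho|_{G_{L'}}$, and base change is compatible with
$\rec$ at all places. If $\rho|_{G_{L'}}$ is automorphic, $L$ is totally real,
and $\rho$ is a symmetric power of a totally odd two-dimensional
representation, then $\rho$ is automorphic. By Lemma 4.1.2 of \cite{CHT}, a
totally real field has solvable totally real Galois extensions with any given
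Galois completions at finitely many finite places, linearly disjoint from any
given finite extension.

The next lemma is a special case of the main theorem of \cite{BLGGT2}. The
proof of that theorem uses \cite{BLGGT}, so we give a direct argument. It is
the base change trick of Kisin and Skinner described in the introduction to
\cite{BLGGT2}, which for tame types requires only cyclic extensions.

\begin{lem}\label{lem:lgc}
Let $\Pi$ be RACSDC over $L$ with $\rbar_{l,\iota}(\Pi)$ irreducible, and let
$v|l$ be split over $L^+$. If $\rec(\Pi_v)$ is tamely ramified with $N=0$, then
$r_{l,\iota}(\Pi)|_{G_{L_v}}$ is potentially crystalline of type
$\rec(\Pi_v)|_{I_{L_v}}$.
\end{lem}
\begin{proof}
Let $e$ be the order of $R_v(I_{L_v})$, which is prime to $l$. Put
$K_1=L_v(\mu_e)$, let $\Phi\in W_{K_1}$ be a geometric Frobenius element, and
let $K_m/K_1$ be unramified of degree $m$. Take $\gamma\in I_{L_v}$ and
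$m\ge1$, and put $g=\gamma\Phi^m$. Let $K'/K_m$ be the abelian extension whose
norm group is generated by the uniformiser $\Art_{K_m}^{-1}(g)$ and the $e$-th
powers of units. It is cyclic and totally ramified of degree $e$, so
$R_v|_{W_{K'}}$ is unramified, and $g$ is a Frobenius element of $W_{K'}$.

By two successive solvable extensions we can realise $K'$ as a completion of a
CM extension of $L$ over which $\rbar_{l,\iota}(\Pi)$ is still irreducible.
Theorem \ref{thm:galois}(3), applied to the base change of $\Pi$, shows that
$r_{l,\iota}(\Pi)|_{G_{K'}}$ is crystalline and that
$\tr R_v(\gamma\Phi^m)=\tr R'_v(\gamma\Phi^m)$. By the Cayley-Hamilton theorem
the identity is a linear combination of positive powers of
$(R_v\oplus R'_v)(\Phi)$. Hence $\tr R_v(\gamma)=\tr R'_v(\gamma)$.
\end{proof}

\subsection{Automorphy lifting}
Call $\rbar:G_L\to\GL_2(\Flbar)$ \emph{large} if $l>5$ and its image contains a
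conjugate of $\SL_2(\F_l)$. Then $\Sym^{n-1}\rbar$ is irreducible for $n\le l$.
The group $\SL_2(\F_l)$ is perfect and has no proper subgroup of index less
than $l$. So largeness survives twisting, and restriction to an extension which
is solvable, or of degree less than $l$, or linearly disjoint from the field
cut out by $\rbar$. If $\pi$ is a non-CM regular algebraic cuspidal
representation of $\GL_2$ over a totally real field, then
$\rbar_{l,\iota}(\pi)$ is large for all but finitely many $l$ (Proposition 0.1
of \cite{Dim}). The same holds for the $l$-torsion of a non-CM elliptic curve
\cite{Ser72}.

\begin{thm}\label{thm:lifting}
Let $L$ be a CM field and let $l>2n+1$ be a prime unramified in $L$. Let
$r:G_L\to\GL_2(\Qlbar)$ be continuous, unramified almost everywhere and
crystalline above $l$, with $r^c\cong r^\vee\epsilon^{-1}$ and $\rbar$ large.
Put $\rho=\Sym^{n-1}r$, and suppose that:
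\begin{enumerate}
\item for each $\kappa:L\to\Qlbar$, the Hodge-Tate weights of $\rho$ at one of
$\kappa$, $\kappa c$ lie in $[0,l-2]$;
\item there is a RACSDC representation $\Pi$ of $\GL_n(\A_L)$, unramified above
$l$, such that $r_{l,\iota}(\Pi)$ has the same reduction and the same
Hodge-Tate weights as $\rho$.
\end{enumerate}
Then $\rho$ is attached to a RACSDC representation.
\end{thm}
\begin{proof}
This is the main theorem of \cite{Gue}, once we check its two hypotheses on the
image of $\rhobar$. By Dickson's theorem, the image of a large representation
is conjugate to a group between $\SL_2(k)$ and $\Flbar^\times\GL_2(k)$ for some
finite field $k$. Thus $\rhobar(G_{L(\zeta_l)})$ is big, by Corollary 2.5.4 of
\cite{CHT}. Also the projective image of $\rhobar$ has no abelian quotient of
order greater than $2$, while $[L(\zeta_l):L]=l-1$. So the field cut out by the
adjoint of $\rhobar$ does not contain $\zeta_l$.
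\end{proof}

\section{An exercise with tame types}\label{sec:local}
\subsection{Digits}
In this section $K\subset\Qlbar$ is a finite unramified extension of $\Q_l$ and
$I=I_K=I_{\Q_l}$. We index the embeddings of $K$ by letting $j\in\Z$ correspond
to the $j$-th power of arithmetic Frobenius. For $m\ge1$ choose $\varpi_m$ with
$\varpi_m^{l^m-1}=-l$, and define $\omega_m:I\to\Qlbar^\times$ by
$\omega_m(g)=g(\varpi_m)/\varpi_m$. If $d=(d_j)_{j\in\Z}$ is a sequence of
integers with period $m$, put
\[
\omega^d=\omega_m^{d_0+d_1l+\dots+d_{m-1}l^{m-1}}.
\]
This does not depend on the choice of period. Small digits are unique:
\begin{equation}\label{eq:digits}
\text{if $\bar\omega^d=\bar\omega^{d'}$ and $|d_j-d'_j|<l-1$ for all $j$, then
$d=d'$.}
\end{equation}
Indeed, for a common period $m$, the sum $\sum_{j=0}^{m-1}(d_j-d'_j)l^j$ is
divisible by $l^m-1$ and smaller than it in absolute value. So it vanishes, and
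reducing modulo $l$ repeatedly shows that each term does.

For a periodic sequence $\mu=(\mu_j)_{j\in\Z}$ of vectors in $\Z^n$, let
$\mu^{(i)}=(\mu_{j,i})_{j\in\Z}$ be the sequence of $i$-th entries, and put
\[
\tau(\mu)=\omega^{-\mu^{(1)}}\oplus\dots\oplus\omega^{-\mu^{(n)}}.
\]
In this notation, Th\'eor\`eme 5.3 of \cite{FL} has the following standard
consequence.

\begin{thm}\label{thm:FL}
Let $\rho:G_K\to\GL_n(\Qlbar)$ be crystalline, with all its Hodge-Tate weights
in an interval of length $l-2$. Then $\rhobar|_I\cong\bar\tau(h)$ for a periodic
sequence $h$ such that $h_j$ lists, in some order, the Hodge-Tate weights of
$\rho$ at the $j$-th embedding.
\end{thm}

Only the following sequences $h$ will concern us. The sign $s$ will be $1$ at
the ordinary places and $-1$ at the others.

\begin{defn}\label{defn:datum}
A \emph{datum} (in dimension $n$) is a triple of integers $(a,b,s)$ with
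$b\ge1$ and $s=\pm1$. Given a datum, put $\eta_j=\eta$ if $s^j=1$ and
$\eta_j=(0,1,\dots,n-1)$ if $s^j=-1$, and define
\[
h_j=a+b\eta_j,\qquad \mu^\circ_j=h_j-\eta_{j+1},\qquad \beta=b-s\ge0.
\]
The datum is \emph{bounded by $C$} if all the entries of $\eta$, $h_j$ and
$\mu^\circ_j$ lie in $[-C,C]$.
\end{defn}
The vector $\eta_{j+1}-s\eta_j$ is constant and independent of $j$. So
$\mu^\circ_j=a'+\beta\eta_j$ for some integer $a'$.

\subsection{Reduction modulo $l$}
Let $P$ be the set of $y\in\R^n$ such that
$\sum_{i\in J}y_i\ge\binom{\#J}{2}$ for all $J\subset\{1,\dots,n\}$, with
equality when $\#J=n$. This is the convex hull of the permutations of $\eta$,
so $\|y\|\le\|\eta\|$ for $y\in P$.

\begin{lem}\label{lem:kisin}
Let $\rho:G_K\to\GL_n(\Qlbar)$ be potentially crystalline of type $\tau(\mu)$,
with Hodge-Tate weights $0,1,\dots,n-1$ at every embedding. Put
$z_j=\sum_{t\ge1}l^{-t}\mu_{j-t}\in\R^n$. Then there are periodic sequences
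$y_j\in P$ and $w_j\in S_n$ such that the vectors
\[
d_j=y_j+l\,w_{j+1}z_{j+1}-w_jz_j
\]
lie in $\Z^n$, and $\rhobar|_I\cong\bar\tau(d)$.
\end{lem}
\begin{proof}
After an unramified extension, we may assume that $f=[K:\Q_l]$ is a period of
$\mu$ and that $\rhobar$ is a sum of characters. Put $e=l^f-1$,
$K'=K(\varpi_f)$ and $\Delta=\Gal(K'/K)$. Then $\omega_f$ is a faithful
character of $\Delta$, and $\rho|_{G_{K'}}$ is crystalline. Let $T$ be a
$G_K$-stable lattice in $\rho$ over the ring of integers $\cO$ of a large finite
extension of $\Q_l$, with residue field $\F$.

We recall the properties of the Breuil-Kisin module $\fM$ of $T|_{G_{K'}}$. (See
\cite{Kis06}, Theorem 1.2.1 of \cite{Kis10} for the covariant form used here,
and \cite{CL} for the action of $\Delta$.) It is a direct sum of free
$\cO[[u]]$-modules $\fM_j$ of rank $n$, one for each embedding $j\in\Z/f\Z$,
with maps $\varphi:\fM_{j+1}\to\fM_j$ semilinear for $u\mapsto u^l$.
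\begin{enumerate}
\item[(a)] The elementary divisors of $\varphi$ along $u^e+l$ are given by the
Hodge-Tate weights. Thus the $m\times m$ minors of its matrix are divisible by
$(u^e+l)^{\binom m2}$, and its determinant is a unit multiple of
$(u^e+l)^{\binom n2}$.
\item[(b)] The group $\Delta$ acts on $\fM_j$, commuting with $\varphi$,
semilinearly for $g(u)=\omega_f(g)^{l^j}u$. It acts on $\fM_j/u\fM_j$ by
$\tau(\mu)$.
\item[(c)] Put $\overline\fM=\fM\otimes_\cO\F$ and
$K_\infty=K((-l)^{1/l^\infty})$. Then $\overline\fM[1/u]^\Delta$ is the \'etale
$\varphi$-module corresponding to $(T\otimes_\cO\F)|_{G_{K_\infty}}$ under
Fontaine's covariant equivalence.
\end{enumerate}

By (c), a $G_K$-stable complete flag in $T\otimes_\cO\F$ gives a flag in
$\overline\fM[1/u]$ stable under $\varphi$ and $\Delta$, which we intersect with
$\overline\fM$. As $\#\Delta$ is prime to $l$, each $\overline\fM_j$ has a basis
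$x_{j,1},\dots,x_{j,n}$ of $\Delta$-eigenvectors adapted to this flag. The
matrix of $\varphi:\overline\fM_{j+1}\to\overline\fM_j$ is triangular. Let
$e\,y_{j,i}$ be the $u$-adic valuation of its $i$-th diagonal entry. Applying
(a) to the principal minors, we see that $y_j\in P$.

We have $e\,z_j=\sum_{t=0}^{f-1}l^t\mu_{j+t}$, and therefore
$\omega^{\mu^{(i)}}=(\omega_f^{l^j})^{e z_{j,i}}$. So by (b) there is
$w_j\in S_n$ such that the vectors $x'_{j,i}=u^{e(w_jz_j)_i}x_{j,i}$ are fixed
by $\Delta$. In the $i$-th graded piece of the flag, $\varphi(x'_{j+1,i})$ is a
unit multiple of $u^{e d_{j,i}}x'_{j,i}$. Since it is fixed by $\Delta$, the
exponent $d_{j,i}$ is an integer. It follows that, in this graded piece,
$\varphi^f$ multiplies $x'_{0,i}$ by a unit times
$(u^e)^{\sum_{j=0}^{f-1}l^jd_{j,i}}$. The corresponding character of
$G_{K_\infty}$ is therefore $\bar\omega^{-d^{(i)}}$ on inertia. The inertia
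group of $K_\infty$ surjects onto the tame quotient of $I$, and the lemma
follows.
\end{proof}

\subsection{Only one type survives}
\begin{prop}\label{prop:local}
Fix a datum bounded by $C$ with $\beta>0$, and suppose that $l>2nC+1$. Let
$\mu$ be a periodic sequence of permutations of the vector $\mu^\circ_0$.
Suppose that $\rho:G_K\to\GL_n(\Qlbar)$ is potentially crystalline of type
$\tau(\mu)$, with Hodge-Tate weights $0,1,\dots,n-1$ at every embedding, and
that $\rhobar|_I\cong\bar\tau(h)$. Then there is a single $w\in S_n$ with
$w\mu_j=\mu^\circ_j$ for all $j$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:kisin}, and put $\delta_j=w_jz_j-w_{j+1}z_j$. Since
$lz_{j+1}=\mu_j+z_j$, we have
\begin{equation}\label{eq:key}
d_j-w_{j+1}\mu_j=y_j-\delta_j.
\end{equation}
The entries of $z_j$ have absolute value at most $C/(l-1)<1/(2n)$. So any sum of
distinct coordinates of $\delta_j$ has absolute value less than $1$. The left
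side of \eqref{eq:key} is integral and $P$ is defined by integral inequalities,
so $d_j-w_{j+1}\mu_j\in P$. In particular the entries of $d_j$ lie in
$[-2C,2C]$. By \eqref{eq:digits}, the sequences $d^{(i)}$ are the $h^{(i)}$ in
some order. Renumbering the coordinates of $y_j$, $w_jz_j$ and $d_j$, we may
assume that $d=h$.

We first show that $w_{j+1}\mu_j=\mu_j^\circ$. Write
$w_{j+1}\mu_j=a'+\beta\eta'$ with $\eta'$ a permutation of $\eta$. Then
\[
h_j-w_{j+1}\mu_j=\eta_{j+1}+\beta(\eta_j-\eta')
\]
lies in $P$. As $\eta_{j+1}-s\eta_j$ is constant and $\|\eta'\|=\|\eta_j\|$, we
have $2\langle\eta_{j+1},\eta_j-\eta'\rangle=s\|\eta_j-\eta'\|^2$. Therefore
\[
\|\eta\|^2\ge\|h_j-w_{j+1}\mu_j\|^2
=\|\eta\|^2+\beta(s+\beta)\|\eta_j-\eta'\|^2 .
\]
Since $\beta(s+\beta)=\beta b>0$, this gives $\eta'=\eta_j$, as claimed.

It remains to show that $w_j$ is independent of $j$. Equation \eqref{eq:key} now
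reads $y_j=\eta_{j+1}+\delta_j$. Moreover
\[
l\,w_jz_j=w_j\mu_{j-1}+w_jz_{j-1}=a'+\beta\eta_{j-1}+w_jz_{j-1}.
\]
So the entries of $w_jz_j$ are distinct, and are in the same order as those of
$\eta_{j-1}=\eta_{j+1}$. By the rearrangement inequality,
$\langle\eta_{j+1},\delta_j\rangle\ge0$. Hence
$\|\eta\|^2\ge\|y_j\|^2\ge\|\eta\|^2+\|\delta_j\|^2$. Thus $\delta_j=0$, and
$w_j=w_{j+1}$.
\end{proof}

\section{Changing the weight by counting}\label{sec:count}
\subsection{Characters of $\GL_n(\F_q)$}
Let $K/\Q_l$ be unramified of degree $f$, with residue field $\F_q$. We regard
representations of $\GL_n(\F_q)$ as representations of $\GL_n(\cO_K)$. For an
$f$-tuple $\lambda=(\lambda_j)$ of dominant weights, let $V_\lambda$ be the
algebraic representation of $\GL_n(\cO_K)$ with highest weight $\lambda_j$ at
the $j$-th embedding. A bar denotes the class of the reduction in the
Grothendieck group of $\Flbar[\GL_n(\F_q)]$-modules.

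For $w\in S_n$, taking eigenvalues identifies the rational points of a maximal
torus of type $w$ with
\[
T_w=\{t\in(\Flbar^\times)^n: t_{w(i)}=t_i^q\text{ for all }i\}.
\]
Let $R_w$ denote Deligne-Lusztig induction from $T_w$. By Corollary 7.14 of
\cite{DL} we have $\sum_wR_w(1)=n!$. If $B$ is a class function on
$\GL_n(\F_q)$ whose value depends only on the semisimple part, then
$B\cdot R_w(1)=R_w(B|_{T_w})$ by the character formula (Theorem 4.2 of
\cite{DL}). Hence
\begin{equation}\label{eq:green}
n!\,B=\sum_{w\in S_n}R_w(B|_{T_w}).
\end{equation}

Let $\mu$ be a sequence in $\Z^n$ satisfying $\mu_{j+f,i}=\mu_{j,w(i)}$ for all
$i$ and $j$. Define a character of $T_w$ by
\[
\theta_\mu(t)=\prod_{j=0}^{f-1}\prod_{i=1}^n[t_i]^{l^j\mu_{j,i}}.
\]
Suppose that the $n$ characters in $\tau(\mu)$ are distinct. Then
$\sigma(\mu)=\sgn(w)R_w(\theta_\mu)$ is an irreducible representation. It is
parabolically induced from distinct cuspidal representations, one for each cycle
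of $w$. For an irreducible smooth representation $\Pi$ of $\GL_n(K)$,
\begin{equation}\label{eq:types}
\Pi\supset\sigma(\mu)^\vee\quad\Longleftrightarrow\quad
\rec(\Pi)|_{I_K}\cong\tau(\mu)\text{ and }N=0.
\end{equation}
This is the inertial local Langlands correspondence in depth zero; see
Proposition 2.4.1 of \cite{EGH} and section 2.3 of \cite{LLHL}.

Given a datum with $\beta>0$, we put $\sigma^\circ=\sigma(\mu^\circ)$. If
$\beta=0$ then $\tau(\mu^\circ)$ is scalar, and we let $\sigma^\circ$ be the
character $\prod_{j=0}^{f-1}[\det]^{l^ja'}$. In this case too,
\eqref{eq:types} holds for $\sigma^\circ$ and $\tau(\mu^\circ)$.

\begin{lem}\label{lem:identity}
Fix a datum bounded by $C$, and suppose that $l>2nC+1$. There is a relation with
integer coefficients
\[
c\,\bar\sigma^\circ+\sum_\mu c_\mu\,\bar\sigma(\mu)
=\sum_\lambda c'_\lambda\,\overline V_\lambda ,\qquad c\ne0,
\]
in which each $\lambda$ has entries in $[-C,C]$, and each $\mu$ is a periodic
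sequence of permutations of $\mu_0^\circ$ which is not of the form $w\mu^\circ$
with $w\in S_n$. If $\beta=0$, the sum over $\mu$ is empty.
\end{lem}
\begin{proof}
If $\beta=0$ then $\bar\sigma^\circ=\overline V_\lambda$ with all
$\lambda_j=a'$. Suppose that $\beta>0$, so that $\nu=\mu_0^\circ$ has distinct
entries. For $g\in\GL_n(\F_q)$ with eigenvalues $t_1,\dots,t_n$, put
\[
B(g)=\prod_{j=0}^{f-1}\ \sum_{\nu'\in S_n\nu}\ \prod_{i=1}^n[t_i]^{l^j\nu'_i}.
\]
The symmetric Laurent polynomial $\sum_{\nu'\in S_n\nu}X^{\nu'}$ is an integral
combination of Weyl characters whose highest weights have entries in $[-C,C]$.
So, on semisimple elements, $B$ is an integral combination of the Brauer
characters of the $\overline V_\lambda$ in the statement.

On the other hand, expanding the product gives $B|_{T_w}=\sum_\mu\theta_\mu$.
Here $\mu_0,\dots,\mu_{f-1}$ run independently over $S_n\nu$, and the sequence
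is continued by the rule $\mu_{j+f,i}=\mu_{j,w(i)}$. By \eqref{eq:digits}, each
$\tau(\mu)$ is a sum of distinct characters. So \eqref{eq:green} becomes
$n!\,B=\sum_{w,\mu}\sgn(w)\sigma(\mu)$. The $n!$ sequences in the $S_n$-orbit of
$\mu^\circ$ all occur. They give conjugate pairs $(T_w,\theta_\mu)$, so together
they contribute $\pm n!\,\sigma^\circ$.
\end{proof}

\subsection{The count}
\begin{thm}\label{thm:weight}
Let $L$ be a CM field such that $4$ divides $[L^+:\Q]$ and $L/L^+$ is unramified
at all finite places. Let $l>2nC+1$ be a prime unramified in $L$, such that all
places above $l$ are split over $L^+$. Let $\Pi$ be a RACSDC representation of
$\GL_n(\A_L)$ of weight $0$, ramified only at places split over $L^+$, with
$\rhobar=\rbar_{l,\iota}(\Pi)$ irreducible. Suppose that for each $v|l$ there is
a datum $(a_v,b_v,s_v)$ bounded by $C$, with associated sequences $h$ and
$\mu^\circ$, such that:
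\begin{enumerate}
\item the semisimplification of $\rhobar|_{I_{L_v}}$ is $\bar\tau(h)$;
\item $\rec(\Pi_v)$ has $N=0$, and $\rec(\Pi_v)|_{I_{L_v}}\cong\tau(\mu^\circ)$.
\end{enumerate}
Then there is a RACSDC representation $\Pi'$ of $\GL_n(\A_L)$, unramified above
$l$, such that $r_{l,\iota}(\Pi')$ lifts $\rhobar$ and has Hodge-Tate weights
$a_v,a_v+b_v,\dots,a_v+(n-1)b_v$ at every embedding inducing $v$.
\end{thm}
\begin{proof}
We use algebraic modular forms, as in \cite{CHT} and \cite{Gue}. Let $G/L^+$ be
a unitary group in $n$ variables which is split by $L$, compact at infinity and
quasi-split at all finite places. Choose a set $S_l$ consisting of one place of
$L$ above each $l$-adic place of $L^+$, and identify $G(L^+\otimes\Q_l)$ with
$\prod_{v\in S_l}\GL_n(L_v)$. By Th\'eor\`eme 5.4 of \cite{Lab}, $\Pi$ descends
to $G$. Choose a sufficiently small compact open subgroup $U=U^lU_l$,
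hyperspecial at the inert places, such that
$U_l=\prod_{v\in S_l}\GL_n(\cO_{L_v})$ and the descent has a non-zero
$U^l$-fixed vector.

Let $\cO$ be the ring of integers of a large finite extension of $\Q_l$, with
residue field $\F$. For an $\cO[U_l]$-module $W$, finitely generated over $\cO$,
consider the functions $f:G(L^+)\backslash G(\A^\infty_{L^+})\to W$ with
$f(gu)=u_l^{-1}f(g)$ for $u\in U$. Let $S(W)$ be the localisation of this space
at the maximal ideal determined by $\rhobar$ in the Hecke algebra of the good
split places. Since $U$ is sufficiently small, $S$ is an exact functor. So
$W\mapsto\dim_\F S(W)$ defines an additive function $\mult$ on the Grothendieck
group of $\F[U_l]$-modules. If $W$ is free over $\cO$, then $S(W)$ is free of
rank $\mult(\overline W)$.

Let $W$ be a lattice in $\bigotimes_{v\in S_l}(V_{\lambda_v}\otimes\sigma_v)$,
with each $\sigma_v$ smooth and irreducible. Then $S(W)\ne0$ exactly when there
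is an automorphic representation of $G$ of weight $\lambda$, with a non-zero
$U^l$-fixed vector and residual representation $\rhobar$, whose component at
each $v\in S_l$ contains $\sigma_v^\vee$. By Corollaire 5.3 of \cite{Lab}, such a
representation has a base change to $\GL_n(\A_L)$ with the same weight and the
same components at $S_l$. The base change is RACSDC because $\rhobar$ is
irreducible.

The descent of $\Pi$, together with \eqref{eq:types}, shows that
$\mult(\bigotimes_v\bar\sigma_v^\circ)>0$. Now take the tensor product over
$v\in S_l$ of the relations of Lemma \ref{lem:identity}, and expand. Every term
on the left other than $\bigotimes_v\bar\sigma^\circ_v$ has, at some $v$, a
factor $\bar\sigma(\mu)$ with $\mu$ outside the $S_n$-orbit of $\mu^\circ$.
Suppose that $\mult$ were non-zero on such a term. By \eqref{eq:types} and Lemma
\ref{lem:lgc}, $\rhobar|_{G_{L_v}}$ would have a potentially crystalline lift of
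type $\tau(\mu)$ with Hodge-Tate weights $0,\dots,n-1$. This contradicts
Proposition \ref{prop:local}.

So $\mult$ is non-zero on the left side, and hence on some term
$\bigotimes_v\overline V_{\lambda_v}$ of the right side. We obtain a RACSDC
representation $\Pi'$, unramified above $l$, with
$\rbar_{l,\iota}(\Pi')\cong\rhobar$. The entries of its weight lie in $[-C,C]$;
at the conjugates of the places in $S_l$ this follows from conjugate
self-duality. The Hodge-Tate weights of $r_{l,\iota}(\Pi')$ therefore lie in
$[-C,2C]$, and $3C\le l-2$. Theorem \ref{thm:FL} and \eqref{eq:digits} now show
that, at each embedding inducing $v$, they are the entries of $h_0$.
\end{proof}

\section{Potential automorphy in weight 0}\label{sec:wt0}
\subsection{}
We need the symmetric powers of a form of weight $0$ to become automorphic over
an extension unramified at $l$, although the form itself is ramified at $l$. We
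follow the proof of Theorem 3.2 of \cite{HSBT}, and control the ramification by
the standard device of restriction of scalars (compare \cite{Sno}). We quote two
results. The first is a form of the potential automorphy theorem for elliptic
curves of \cite{HSBT} and \cite{BLGHT}, and is Corollary 7.2.4 of \cite{ACC}.
The second is Moret-Bailly's theorem, as in Proposition 2.1 of \cite{HSBT}.
Linear disjointness is over $\Q$.

\begin{thm}\label{thm:E}
Let $E/\Q$ be a non-CM elliptic curve with good reduction at $l$, and let $H$ be
a number field. There is a finite Galois extension $H'/\Q$ linearly disjoint
from $H$, and a finite totally real Galois extension $F_E/\Q$, unramified at $l$
and linearly disjoint from $HH'$, with the following property. Over any finite
totally real extension of $F_E$ which is linearly disjoint from $H'$, the
compatible system $\Sym^{n-1}H^1(E)$ is automorphic of weight $0$.
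\end{thm}

\begin{thm}\label{thm:MB}
Let $Y/\Q$ be a smooth geometrically connected variety with
$Y(\R)\ne\emptyset$. For each $q$ in a finite set of primes, let
$\Omega_q\subset Y(\Q_q^\nr)$ be non-empty, open and Galois-stable. Then there
is a finite totally real Galois extension $F_Y/\Q$, unramified at these primes
and linearly disjoint from any given number field, and a point of $Y(F_Y)$ which
lies in $\Omega_q$ at every place above each $q$.
\end{thm}

\begin{prop}\label{prop:wt0}
Let $F$ be totally real, and let $\pi'$ be a non-CM regular algebraic cuspidal
representation of $\GL_2(\A_F)$ of weight $0$ such that $\rec(\pi'_v)$ has $N=0$
for all $v|l$. Let $H$ be a number field. Then there is a finite totally real
Galois extension $F^\sharp/\Q$, unramified at $l$ and linearly disjoint from
$H$, such that $\Sym^{n-1}r_{l,\iota}(\pi')|_{G_{FF^\sharp}}$ is automorphic.
\end{prop}
\begin{proof}
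The central character of $\pi'$ is totally even and of finite order. So there is
a solvable totally real Galois extension $F_1/F$ such that the base change
$\pi_1$ of $\pi'$ has trivial central character and is unramified above $l$.
Enlarge $H$ so that it is Galois over $\Q$ and contains $F_1$. Fix a curve $E$,
and fields $H'$ and $F_E$, as in Theorem \ref{thm:E}. Choose distinct primes
$p,p'>2n+1$, different from $l$, and $\iota_p:\overline\Q_p\cong\C$, such that:
\begin{itemize}
\item $p$ and $p'$ are unramified in $F_1F_E$, the curve $E$ has good reduction
at both, and $\pi_1$ is unramified above both;
\item $p$ splits completely in $F_1$ and in the field of coefficients of
$\pi_1$;
\item $\rbar_{p,\iota_p}(\pi_1)$ and $E[p']$ are large on $G_{F_1F_E}$.
\end{itemize}
The representation $r_1=r_{p,\iota_p}(\pi_1)$ is odd and has traces in $\Z_p$, so
we may take it to have values in $\GL_2(\Z_p)$. Its determinant is
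$\epsilon^{-1}$. So $V=\rbar_1^\vee$ carries a Galois-equivariant symplectic form
with values in $\mu_p$.

Let $X/F_1$ be the moduli space of elliptic curves $A$ with symplectic
isomorphisms $A[p]\cong V$ and $A[p']\cong E[p']$. It is a twist of a
geometrically connected modular curve of level $pp'$. Thus $Y=\Res_{F_1/\Q}X$ is
smooth and geometrically connected. We check that $X$ has the required points at
each place $v$ of $F_1$ above $\infty$, $l$, $p'$ or $p$.

If $v$ is real, take $A=E$. This is possible because all involutions of
determinant $-1$ in $\GL_2(\F_p)$ are conjugate under $\SL_2(\F_p)$. If $v$
divides $l$ or $p'$, then $V$ and $E[p]$ are both unramified at $v$, and $A=E$
gives a point over $F_{1,v}^\nr$ with good reduction.

Suppose that $v|p$, so that $F_{1,v}=\Q_p$. Since $r_1$ is crystalline with
Hodge-Tate weights $0$ and $1$, $V$ is finite flat at $v$ \cite{FL}. There are
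then two possibilities for $V$ over $\Q_p^\nr$ (section 2.8 of \cite{Ser87}). In
the first, inertia acts through a fundamental character of level $2$. Then
$V\cong A[p]$ over $\Q_p^\nr$ for any $A/\Q_p$ with good supersingular reduction
\cite{Ser72}. The isomorphism can be made symplectic, because the norm
$\F_{p^2}^\times\to\F_p^\times$ is surjective. In the second, $V$ is an extension
of $\Z/p\Z$ by $\mu_p$, compatibly with the symplectic form, whose Kummer class
is that of a unit $x\equiv1\bmod p$. We then take for $A$ the lift to
$W(\overline\F_p)$ of an ordinary curve with Serre-Tate parameter $x^{\pm1}$. In
both cases $A[p']$ and $E[p']$ are unramified, so we obtain a point of $X$ with
good reduction over the completion of $\Q_p^\nr$. By Hensel's lemma there is one
over $\Q_p^\nr$.

Apply Theorem \ref{thm:MB} with $\Omega_l=Y(\Q_l^\nr)$, and with $\Omega_p$ and
$\Omega_{p'}$ the loci of good reduction. We take $F_Y$ linearly disjoint from
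the compositum of $HH'F_E$ and the fields cut out by $V$ and $E[p']$. Put
$F^\sharp=F_EF_Y$. This field is unramified at $l$ and linearly disjoint from
$HH'$, so $F_2=F_1F^\sharp$ is linearly disjoint from $H'$. Thus
$\Sym^{n-1}H^1(E)$ is automorphic over $F_2$, and hence over
$L=F_2(\sqrt{-1})$. The primes $p$ and $p'$ are unramified in $L$, and $V$ and
$E[p']$ are large on $G_L$. Since $Y(F_Y)=X(F_1F_Y)$, we have an elliptic curve
$A/F_2$ with good reduction above $p$ and $p'$, with $A[p]\cong V$ and
$A[p']\cong E[p']$.

Theorem \ref{thm:lifting} at $p'$ shows that $\Sym^{n-1}H^1(A)$ is automorphic
over $L$. The same theorem at $p$ then shows that $\Sym^{n-1}r_1|_{G_L}$ is
automorphic. (Each time, the automorphic representation we start from is
unramified above the prime in question, by Theorem \ref{thm:galois}(1) applied
at another prime.) Finally, $L/FF^\sharp$ is a solvable Galois extension, so
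$\Sym^{n-1}r_{p,\iota_p}(\pi')|_{G_{FF^\sharp}}$ is automorphic. The $l$-adic
statement follows from the Chebotarev density theorem.
\end{proof}

\section{Hilbert modular forms}\label{sec:main}
\subsection{}
Fix a totally real field $F$, a non-CM regular algebraic cuspidal representation
$\pi$ of $\GL_2(\A_F)$, and $n\ge2$. We make two choices before choosing $l$.

First, by Lemma 4.1.4 of \cite{CHT}, there is an algebraic Hecke character
$\psi$ of $F(\sqrt{-1})$ such that the twist by $\psi$ of the base change of
$\pi$ is conjugate self-dual. We may multiply $\psi$ by a power of $\xi/\xi^c$,
where $\xi$ is the character of an elliptic curve with CM by $\Z[\sqrt{-1}]$. In
this way we arrange that the weight of the twist is non-negative at one embedding
in each conjugate pair.

Second, choose a solvable totally real Galois extension $F_0/F$, with $[F_0:\Q]$
divisible by $4$, such that the following set $S$ of places of $F_0$ splits in
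$M=F_0(\sqrt{-1})$. The set $S$ consists of the places above $2$, and the places
above the finite places of $F$ over which $\pi$ or $\psi$ ramifies. In particular
$M/F_0$ is unramified at all finite places.

Now let $l$ be a large prime which splits completely in $M$ and lies below no
place of $S$. Fix $\iota$, and put $r=r_{l,\iota}(\pi)|_{G_{F_0}}$. We may assume
that $\rbar$ is large. Write $\det r=\epsilon^{-1}\chi$, and write $\psi$ also for
the $l$-adic character of $G_M$ attached to $\psi$. Then
$\psi\psi^c=\chi^{-1}|_{G_M}$.

For a place $v|l$ of $F_0$, let $a_v<a_v+b_v$ be the Hodge-Tate weights of $r$.
By Theorem \ref{thm:FL}, the semisimplification of $\rbar$ on inertia at $v$ is
$\bar\tau(h)$, where each $h_j$ is an ordering of these two integers. Since
$F_{0,v}=\Q_l$, the two characters in $\bar\tau(h)$ are permuted by the $l$-th
power map. By \eqref{eq:digits}, $h$ is therefore constant or alternating. So we
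may take $h$ to be the sequence attached to a datum $(a_v,b_v,s_v)$ in dimension
$2$.

For a place $v|l$ of $M$, we use the same notation for the datum of the place
below, and let $m_v$ be the Hodge-Tate weight of $\psi$. Twisting by
$\omega_1^{-m_v}$ and applying $\Sym^{n-1}$ carries $\tau(h)$ and
$\tau(\mu^\circ)$ to the corresponding representations for the datum
\begin{equation}\label{eq:data}
\bigl((n-1)(a_v+m_v),\ b_v,\ s_v\bigr)
\end{equation}
in dimension $n$. Indeed, $\Sym^{n-1}$ acts on digits by the linear map
\[
(x,y)\mapsto((n-1)x,\ (n-2)x+y,\ \dots,\ (n-1)y),
\]
which takes each $\eta_j$ in dimension $2$ to $\eta_j$ in dimension $n$. The
integers $a_v$, $b_v$ and $m_v$ lie in a finite set independent of $l$. So all
these data are bounded by a constant $C$ independent of $l$, and we take
$l>2nC+1$.

\begin{prop}\label{prop:pi'}
There is a regular algebraic cuspidal representation $\pi'$ of
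$\GL_2(\A_{F_0})$ of weight $0$, unramified away from $S$ and $l$, such that
$r'=r_{l,\iota}(\pi')$ satisfies $\rbar'\cong\rbar$ and
$\det r'=\epsilon^{-1}[\bar\chi]$. For each $v|l$, $\rec(\pi'_v)$ has $N=0$, and
its restriction to inertia is the type $\tau(\mu^\circ)$ of the datum
$(a_v,b_v,s_v)$.
\end{prop}
\begin{proof}
Let $D/F_0$ be the quaternion algebra ramified exactly at the infinite places.
Choose a compact open subgroup $U\subset(D\otimes\A^\infty)^\times$, maximal away
from $S$, which fixes a non-zero vector in the Jacquet-Langlands transfer of the
base change of $\pi$. Let $\Gamma=\prod_{v|l}\GL_2(\F_l)$. The space of forms of
level $U$ with values in a $\Gamma$-module $W$ is a finite sum
$\bigoplus_iW^{\Gamma_i}$, where $\Gamma_i$ is the image in $\Gamma$ of a group
$U\cap g_i^{-1}D^\times g_i$. These groups are finite modulo scalars, and
$D^\times/F_0^\times$ has no element of order $l$ because
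$[F_0(\zeta_l):F_0]>2$. So each $\Gamma_i$ has order prime to $l$. The
localisation $S(W)$ of this space at the maximal ideal given by $\rbar$ is
therefore exact in $W$.

Reducing an eigenform attached to $\pi$, we see that $S(W_0)\ne0$ for
$W_0=\bigotimes_{v|l}(\Sym^{b_v-1}\otimes\det^{a_v})$. The representation
$\sigma^\circ_v$ attached to $(a_v,b_v,s_v)$ is
\begin{itemize}
\item the character $[\det]^{a_v}$, if $s_v=1$ and $b_v=1$;
\item the principal series induced from $[t_1]^{a_v+b_v-1}[t_2]^{a_v}$, if $s_v=1$
and $b_v>1$;
\item the cuspidal representation attached to the character
$[t]^{b_v+1+(l+1)(a_v-1)}$ of $\F_{l^2}^\times$, if $s_v=-1$.
\end{itemize}
In each case $\Sym^{b_v-1}\otimes\det^{a_v}$ is a constituent of its reduction,
by Lemma 3.1.1 of \cite{CDT}. By exactness, $S(W)\ne0$ for a lattice $W$ in
$\bigotimes_v\sigma_v^\circ$. As $\rbar$ is irreducible, the Jacquet-Langlands
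correspondence and \eqref{eq:types} give a cuspidal $\pi'$ with all the stated
properties, except perhaps the one concerning the determinant. The character
$\epsilon[\bar\chi]^{-1}\det r'$ has $l$-power order. It is tamely ramified above
$l$, and hence unramified there. We twist $\pi'$ by its inverse square root of
$l$-power order.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pi$ be a non-CM regular algebraic cuspidal automorphic representation of
$\GL_2(\A_F)$, with $F$ totally real, and let $n\ge2$. Then for some $l$ and
$\iota$, and some finite totally real Galois extension $F'/F$, the representation
$\Sym^{n-1}r_{l,\iota}(\pi)|_{G_{F'}}$ is irreducible and is attached to a RAESDC
representation of $\GL_n(\A_{F'})$.
\end{thm}
\begin{proof}
Keep the notation above. The representation $\pi'$ is non-CM because $\rbar'$ is
large. Apply Proposition \ref{prop:wt0} to $\pi'$, with $H$ containing $M$ and
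the field cut out by $\rbar$. Put $F'=F_0F^\sharp$ and $L=MF^\sharp$. Then $F'/F$
is Galois, $l$ is unramified in $L$, and $\rbar|_{G_L}$ is large. By base change
and twisting, there is a RACSDC representation $\Pi$ of $\GL_n(\A_L)$ of weight
$0$ with
\[
r_{l,\iota}(\Pi)\cong\Sym^{n-1}\bigl(r'|_{G_L}\otimes[\bar\psi]\bigr).
\]
The same relation holds for the other members of the compatible systems. So
Theorem \ref{thm:galois}(1) shows that, at every finite place $v$, $\rec(\Pi_v)$
is obtained from the parameter of $\pi'$ by restricting to $W_{L_v}$, twisting by
$[\bar\psi]$ and applying $\Sym^{n-1}$. In particular $\Pi$ is unramified away
from $S$ and $l$. At $v|l$ we have $[\bar\psi]=\omega_1^{-m_v}$ on inertia. Hence
$\Pi$ satisfies the hypotheses of Theorem \ref{thm:weight} for the data
\eqref{eq:data}.

That theorem gives a RACSDC representation, unramified above $l$, whose Galois
representation has the same reduction and the same Hodge-Tate weights as
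$\Sym^{n-1}(r|_{G_L}\otimes\psi)$. By the choice of $\psi$, these weights lie in
$[0,C]$ at one embedding in each conjugate pair. So
$\Sym^{n-1}(r|_{G_L}\otimes\psi)$ is automorphic, by Theorem \ref{thm:lifting}.
It remains to twist by $\psi^{1-n}$ and descend from $L$ to $F'$.
\end{proof}

The passage to equidistribution is the usual one (compare section 4 of
\cite{HSBT}). If $\pi$ has weight $\lambda$, then
$w_\pi=\lambda_{\kappa,1}+\lambda_{\kappa,2}$ is independent of $\kappa$. The
central character $\omega_\pi$ of $\pi\otimes|\det|^{w_\pi/2}$ has finite order,
say $m$. Put
\[
U(2)_m=\{g\in U(2):(\det g)^m=1\}.
\]
If $\pi_v$ is unramified then, by the Ramanujan conjecture for $\pi$ \cite{Bla},
the Satake parameter of $\pi_v\otimes|\det|^{w_\pi/2}$ defines a conjugacy class
$[\pi_v]$ in $U(2)_m$.

\begin{thm}\label{thm:ST}
Let $\pi$ be a non-CM regular algebraic cuspidal automorphic representation of
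$\GL_2(\A_F)$, with $F$ totally real. As $v$ runs over the places where $\pi$ is
unramified, ordered by norm, the classes $[\pi_v]$ are equidistributed in the
space of conjugacy classes of $U(2)_m$, for the image of the Haar probability
measure.
\end{thm}
\begin{proof}
The irreducible representations of $U(2)_m$ are $\det^c\otimes\Sym^{d}$, with
$0\le c<m$ and $d\ge0$. By the appendix to Chapter I of \cite{Ser68}, it suffices
to show that for $(c,d)\ne(0,0)$ the Euler product
\[
L_{c,d}(s)=\prod_v\det\bigl(1-({\det}^c\otimes\Sym^d)([\pi_v])\,
(\mathbf{N}v)^{-s}\bigr)^{-1}
\]
extends to a holomorphic function without zeros on $\Re s\ge1$. For $d=0$ this is
a theorem of Hecke.

For $d\ge1$, apply Theorem \ref{thm:main} with $n=d+1$. By Brauer's theorem, the
trivial character of $\Gal(F'/F)$ is a sum $\sum_je_j\Ind\chi_j$. Here
$e_j\in\Z$, and $\chi_j$ is a one-dimensional character of a solvable subgroup
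$\Gal(F'/F_j)$. By solvable descent, $\Sym^{d}r_{l,\iota}(\pi)|_{G_{F_j}}$ is
attached to a cuspidal representation $\Pi_j$ of $\GL_n(\A_{F_j})$. Let $\Pi'_j$
be the twist of $\Pi_j$ by the Hecke character
\[
|\cdot|^{dw_\pi/2}\,(\chi_j\circ\Art_{F_j})\,
(\omega_\pi^c\circ\mathbf{N}_{F_j/F}).
\]
It is unitary and cuspidal. Then $L_{c,d}(s)=\prod_jL(\Pi'_j,s)^{e_j}$, up to
finitely many Euler factors which have no zeros or poles on $\Re s\ge1$. Each
$L(\Pi'_j,s)$ is entire because $n\ge2$, and has no zero on $\Re s\ge1$ by
\cite{JS}.
\end{proof}

In more classical terms, fix $\zeta\in\C$ with $\zeta^{2m}=1$, and let $v$ run
over the unramified places with $\det[\pi_v]=\zeta^2$. Then the numbers
$\tr[\pi_v]/(2\zeta)$ are equidistributed in $[-1,1]$ for the measure
$\frac2\pi\sqrt{1-t^2}\,dt$.

\end{document}
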